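\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Top}{\mathbf{Top}}

\title{The arithmetic of fixed points of polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polynomial endofunctor given by finite sets, in any number of variables. Two polynomials take isomorphic values at every fixed point of $P$, in every distributive category, exactly when they have the same dimension and the same Euler characteristic relative to that dimension. This extends one-variable theorems of Schanuel, Blass, Gates, and Fiore and Leinster, and needs no hypothesis on $P$. Equality of dimension is decidable. Isomorphism, which Fiore showed to be decidable for one inhabited recursive type, is undecidable for a fixed finite system of inhabited recursive types.
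\end{abstract}

\section{Introduction}

A binary tree is either a leaf or a pair of binary trees. The set $T$ of such trees is therefore a fixed point, $T \cong 1+T^2$, of the polynomial functor associated to the diagram
\[ 1 \longleftarrow \{\text{left},\text{right}\} \longrightarrow \{\text{leaf},\text{node}\} \longrightarrow 1. \]
A complex number with $x=1+x^2$ is a sixth root of unity, so it satisfies $x^6=1$ and $x^7=x$. The first of these equations is plainly false for trees. The second, as Lawvere \cite{Lawvere} observed and Blass \cite{Blass} explained, is realised by a bijection $T^7 \cong T$ built only from the given isomorphism and the laws of sums and products.

Such diagrams make sense with any number of variables and in many categories. Gambino and Kock \cite{GK} developed their calculus in locally cartesian closed categories, and Weber \cite{Weber} extended it to categories with pullbacks, including $\Cat$ and $\Top$. By this calculus every identity between polynomials with natural number coefficients becomes an isomorphism. The example suggests a harder question. Given a system of polynomials $P=(P_1,\dots,P_n)$ and isomorphisms
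\[ X_i \cong P_i(X_1,\dots,X_n) \qquad (1 \leq i \leq n), \]
which further isomorphisms $f(X) \cong g(X)$ follow? In computer science this is the isomorphism problem for generic recursive data types.

For $n=1$ much is known. Schanuel \cite{Schanuel} treated $x=1+2x$ and found two invariants which together are complete: an \emph{Euler characteristic}, obtained by allowing subtraction, and a \emph{dimension}, obtained by imposing $1+1=1$. Blass treated $x=1+x^2$. Gates \cite{Gates} identified the question with the word problem of the rig $\N[x]/(x=P)$ for a wide class of $P$, and Menni \cite{Menni} realised every rig of this form by a category. Fiore and Leinster \cite{FL} showed that if $P(0) \neq 0$ and $\deg P \geq 2$, then the Euler characteristic alone classifies non-constant polynomials. Fiore \cite{Fiore} proved that the problem is decidable whenever $P(0) \neq 0$. To our knowledge, both the classification and the decision problem have remained open for general systems.

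In this paper we settle both. Let $H$ be the set of monomials that can be produced from those of $f$ and $g$ by repeatedly substituting $P_i$ for a factor $x_i$. Theorem \ref{thm:classification} says that $f(X) \cong g(X)$ follows from $X \cong P(X)$ if and only if $f$ and $g$ have the same dimension and
\begin{equation}\label{eq:intro}
f-g \ \text{ is a $\Z$-linear combination of the polynomials } \ m(x_i-P_i) \ \text{ with } \ mx_i \in H.
\end{equation}
Thus Schanuel's two invariants are complete for every $P$, once the Euler characteristic is computed within the given dimension. By Proposition \ref{prop:dim-decidable} equality of dimension is always decidable. Condition (\ref{eq:intro}), although linear, is not. For any recursively enumerable $U \subseteq \N$, Theorem \ref{thm:undecidable} provides a system with all $P_i(0) \neq 0$, a polynomial $Z$ and a variable $t$, such that the isomorphism $Z+t^a \cong Z$ follows exactly when $a \in U$.

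The main work is the cancellation law of Theorem \ref{thm:separative}: the additive monoid of the rig $R=\N[x]/(x=P)$ is \emph{separative}. The method of \cite{FL} is to show that the non-constant elements of $R$ form a group under addition, and it is not available in general. For trees with labelled nodes, $x=1+ax^2$, counting trees by size shows that an equation $f+h=f$ in $R$ forces $h=0$. When the $P_i$ are linear forms, the degree one part of $R$ is a graph monoid, and graph monoids are separative by a theorem of Ara, Moreno and Pardo \cite{AMP}. For the general case we combine the extension theory of Ara, Goodearl, O'Meara and Pardo \cite{AGOP} with a comparison of growth rates. A calculation which uses subtraction can be done without it, if one may borrow a fixed number of copies of each monomial involved. After the calculation has been unfolded to depth $N$, it involves only $O(N^n)$ monomials. We reduce to a situation in which the number of copies on hand grows like $N^{n+1}$, so that nothing need be borrowed.

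Section \ref{sec:elementary} translates the categorical question into one about $R$. Separativity is proved in Section \ref{sec:cancellation}, and the classification and some decidable cases are deduced in Section \ref{sec:euler}. The undecidable system is exhibited in Section \ref{sec:undecidable}.

\emph{Notations}. Rigs and monoids are commutative, and monomials have coefficient $1$. For a set $H$ of monomials, $\N[H]$ and $\Z[H]$ denote the sets of polynomials supported in $H$. In a monoid we write $a \leq b$ when $b=a+c$ for some $c$, and $a \preceq b$ when $a \leq kb$ for some $k \in \N$.

\section{Elementary notions}\label{sec:elementary}

We fix terminology in Section \ref{ssec:fixed} and describe equality in $R$ by rewriting in Section \ref{ssec:developments}. In Section \ref{ssec:generic} we show that $R$ records exactly the isomorphisms which hold at all fixed points.

\subsection{Fixed points.}\label{ssec:fixed}
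Throughout, $P$ is a polynomial
\[ I \xleftarrow{\ p_1\ } A \xrightarrow{\ p_2\ } B \xrightarrow{\ p_3\ } I \]
in finite sets, with $I=\{1,\dots,n\}$ and $n \geq 1$. The elements of $I$ are called \emph{sorts}, and $e \in B$ is called a \emph{constructor} of sort $p_3(e)$. Writing $B_i=p_3^{-1}\{i\}$, we put
\[ m_e = \prod_{p_2(a)=e} x_{p_1(a)}, \qquad P_i = \sum_{e \in B_i} m_e \]
in $\N[x]=\N[x_1,\dots,x_n]$. Every $n$-tuple of elements of $\N[x]$ arises in this way. A sort with $P_i=x_i$ serves as a free parameter.

A category $\ca E$ is \emph{distributive} when it has finite products and finite sums, and the functors $Y \times (-)$ preserve finite sums. Each $f \in \N[x]$ then has a value $f(X)$ at each $X \in \ca E^I$, and $P$ gives an endofunctor of $\ca E^I$. When $\ca E$ is extensive and finitely complete, as are $\Cat$ and $\Top$, this is the polynomial functor $\Sigma_{p_3}\Pi_{p_2}\Delta_{p_1}$ of \cite{Weber} on $\ca E/I \simeq \ca E^I$.

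\begin{defn}
A \emph{fixed point} of $P$ in $\ca E$ is an object $X \in \ca E^I$ with an isomorphism $P(X) \to X$. The \emph{Burnside rig} $R$ of $P$ is the quotient of $\N[x]$ by the rig congruence generated by the equations $x_i=P_i$.
\end{defn}

\subsection{Developments.}\label{ssec:developments}
If $w$ is a monomial divisible by $x_i$ and $e \in B_i$, we write $we$ for the monomial $wm_e/x_i$. The pair $(w,i)$ is called a \emph{move}, its \emph{monomials} are $w$ and the $we$ for $e \in B_i$, and its \emph{boundary} is
\[ \partial(w,i) = w - \sum_{e \in B_i} we = (w/x_i)(x_i-P_i). \]
The \emph{descendants} of $w$ are the monomials $we_1 \cdots e_l$ with $l \geq 0$. Each descendant $v$ of $w$ satisfies $v \leq w$ in $R$.

\begin{defn}
A set $H$ of monomials is \emph{hereditary} when it is closed under taking descendants. In that case $\Lambda_H \subseteq \Z[H]$ is the subgroup generated by the $\partial(w,i)$ with $w \in H$. For $f \in \N[x]$, the set of descendants of the monomials of $f$ is denoted $H_f$.
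\end{defn}

Regard $f \in \N[x]$ as a sum of monomials with repetitions. We write $f \Rightarrow g$ when $g$ results from replacing some of the summands $w$, possibly none, each by $\sum_{e \in B_i}we$ for some move $(w,i)$. When $f \Rightarrow^k g$ for some $k$, we call $g$ a \emph{development} of $f$. A development of a sum is a sum of developments of the summands. If $H$ is hereditary and $g$ is a development of $f \in \N[H]$, then $g \in \N[H]$ and $f-g \in \Lambda_H$.

\begin{lem}\label{lem:confluence}
If $f \Rightarrow^k g$ and $f \Rightarrow^k g'$, then there is $h$ with $g \Rightarrow^k h$ and $g' \Rightarrow^k h$. Two polynomials are equal in $R$ if and only if they have a common development.
\end{lem}
\begin{proof}
For the first statement it suffices to treat $k=1$, one summand at a time. The only case needing attention is that of moves $(w,i)$ and $(w,j)$ with $i \neq j$, and then both results lead in one step to $wP_iP_j/x_ix_j$. It follows that having a common development is an equivalence relation. It is preserved by sums and by multiplication by monomials, so it is the congruence generated by the equations $x_i=P_i$.
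\end{proof}

The point of the next lemma is that the constant does not depend on the integers $n_\rho$.

\begin{lem}\label{lem:rounding}
Put $C=2(n+|B|)$. Let $f,g \in \N[x]$ satisfy $f-g=\sum_\rho n_\rho\,\partial\rho$, for finitely many distinct moves $\rho$ and integers $n_\rho$. Let $S$ be a finite set containing the monomials of these moves, and let $\sigma$ be the sum of its elements. Then $f+C\sigma=g+C\sigma$ in $R$.
\end{lem}
\begin{proof}
Start from $f+C\sigma$. For each $\rho$, subtract $\operatorname{sign}(n_\rho)\,\partial\rho$ at each of the times $k/|n_\rho|$ for $1 \leq k \leq |n_\rho|$, performing simultaneous steps in any order. This ends at $g+C\sigma$. At any stage there is $\tau \in [0,1]$ such that, for every $\rho$, the multiple of $\partial\rho$ subtracted so far is within $1$ of $\tau n_\rho$.

A monomial $v$ is the source of at most $n$ moves, and is of the form $we$ for at most $|B|$ pairs $(w,e)$. So each coefficient of the current polynomial is within $n+|B|$ of the corresponding coefficient of $(1-\tau)f+\tau g+C\sigma$. The coefficients on $S$ are therefore always at least $n+|B|$, and the others never change. Thus every step replaces a summand $w$ which is present by $\sum_{e \in B_i} we$, or the reverse, and so preserves the class in $R$.
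\end{proof}

\subsection{The generic fixed point.}\label{ssec:generic}
The following is the many-sorted form of results of Blass \cite{Blass}, Gates \cite{Gates} and Menni \cite{Menni}. Our proof follows Blass's analysis by patterns.

\begin{prop}\label{prop:generic}
If $f=g$ in $R$, then $f(X) \cong g(X)$ for every fixed point $X$ in every distributive category. There is a fixed point $X$ in a Grothendieck topos for which the converse holds.
\end{prop}
\begin{proof}
The first statement holds because the isomorphism classes of objects of a distributive category form a rig.

For the second, order the summands and factors of each $f \in \N[x]$, and regard $f$ as a set-valued functor on the category of fixed points in $\Set$. That category has a terminal object $\Omega$, which consists of all finite and infinite trees built from the constructors. \emph{Terms} are built from sorted variables by the constructors, the root having depth $0$. A \emph{tuple} in $f$ is a summand $x_{i_1}\cdots x_{i_l}$ of $f$ together with terms of sorts $i_1,\dots,i_l$. It is a \emph{pattern} if no variable occurs twice, and its monomial then has a factor $x_i$ for each variable of sort $i$. Patterns are taken up to renaming. A \emph{$k$-pattern} has all its constructors at depth less than $k$ and all its variables at depth $k$.

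Every element of $f(X)$ is uniquely an instance of a unique $k$-pattern. Expanding a variable by all the constructors of its sort performs a move, so the monomials of the $k$-patterns add up to $f$ in $R$. By K\"onig's lemma, if there is no infinite tree of sort $i$, then for large $k$ the $k$-patterns of $x_i$ have no variables. If there is no tree of sort $i$ at all, then for large $k$ there are no such patterns, and $x_i=0$ in $R$.

Call a natural transformation $f \to g$ \emph{explicit} if for some $k$, and hence for all larger $k$, it is given on each $k$-pattern of $f$ by a tuple in $g$ in the variables of that pattern. If $\phi:f \to g$ and $\psi:g \to h$ are explicit at depths $k$ and $l$, then $\phi$ sends each $(k+l)$-pattern to a substitution instance of an $l$-pattern, so $\psi\phi$ is explicit. Projections, injections, the distributivity isomorphisms, and the maps $P_i \to x_i$ and their inverses are explicit, and explicit maps are closed under pairing and copairing. So polynomials and explicit maps form a distributive category $\ca D$ containing a fixed point.

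An explicit map $h \to f+g$ sends each $k$-pattern into $f$ or into $g$, and so splits $h$ as a sum. An explicit map into $f+g$ whose values all lie in $f$ factors explicitly through $f$, since a pattern without instances disappears on further expansion. Hence $\ca D$ is extensive. It therefore embeds fully in the topos of sheaves for its finite sum decompositions, and the embedding preserves finite sums and products. It remains to show that an isomorphism $\phi:f \to g$ in $\ca D$ forces $f=g$ in $R$.

Take a depth at which $\phi$ is explicit, and expand away all variables whose sorts have no infinite tree. This partitions $f$ into patterns $\pi_j$ whose monomials $w_j$ add up to $f$ in $R$, with $\phi$ given on $\pi_j$ by a tuple $\tau_j$. We claim that each variable of $\pi_j$ occurs exactly once in $\tau_j$.

Let $Y$ be the sorted set of nodes of a forest containing infinitely many copies of each tree. Listing the constructor and the children of each node gives a map $Y \to PY$, and the colimit $X$ of $Y \to PY \to P^2Y \to \cdots$ is a fixed point. A node with infinite subtree is determined by its image in any $P^kY$, so distinct such nodes remain distinct in $X$. If a variable of $\pi_j$ were missing from $\tau_j$, then $\phi_X$ would not be injective. Suppose that one were repeated. Substitute infinite trees into $\pi_j$ to obtain $\omega \in f(\Omega)$, and lift $\phi(\omega)$ to $y \in g(X)$ using the roots of distinct trees of the forest. By naturality $\phi^{-1}(y)$ lies over $\omega$, so it is an instance of $\pi_j$, and $y$ is an instance of $\tau_j$. This identifies two distinct nodes with infinite subtrees, a contradiction.

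Thus the $\tau_j$ are patterns with monomials $w_j$, and they partition $g(\Omega)$. For large $l$, the monomials of the $l$-patterns refining $\tau_j$ add up to $w_j$ in $R$. An $l$-pattern of $g$ with an instance in $\Omega$ refines exactly one $\tau_j$, and the monomial of any other is $0$ in $R$. So $g=\sum_j w_j=f$ in $R$.
\end{proof}

\section{Cancellation in the Burnside rig}\label{sec:cancellation}

In this section only the additive structure of $R$ is used. Section \ref{ssec:refinement} explains how cancellation can be checked on subquotients, and Section \ref{ssec:runs} counts the ways in which a monomial can be reached. The growth comparison is made in Section \ref{ssec:uniform}, and the induction is completed in Section \ref{ssec:separativity}.

\subsection{Refinement monoids.}\label{ssec:refinement}
A monoid $M$ has \emph{refinement} when each equation $a_1+a_2=b_1+b_2$ admits elements $z_{ij}$ with $a_i=z_{i1}+z_{i2}$ and $b_j=z_{1j}+z_{2j}$. In such a monoid, any $c \leq a+b$ is the sum of an element below $a$ and an element below $b$. Hence if $c \preceq a$ and $c \preceq b$, then $c$ is a sum of elements each lying below both $a$ and $b$.

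An \emph{order ideal} is a submonoid $J$ which is closed downwards under $\leq$. The quotient $M/J$ identifies $a$ with $b$ when $a+j=b+j'$ for some $j,j' \in J$.

\begin{defn}
A monoid is \emph{separative} when $a+c=b+c$, $c \preceq a$ and $c \preceq b$ together imply $a=b$.
\end{defn}

The next lemma comes from the extension theorem of \cite{AGOP}. We include the argument because we need the intermediate statement (1).

\begin{lem}\label{lem:extension}
Let $J$ be an order ideal of a refinement monoid $M$, with $M/J$ separative.
\begin{enumerate}
\item If $a+c=b+c$ with $c \preceq a$ and $c \preceq b$, then $a+h=b+h$ for some $h \in J$ with $h \preceq a$ and $h \preceq b$.
\item If $J$ is also separative, then so is $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $a+c=b+c$ with $c \leq a$ and $c \leq b$. Refinement gives
\begin{equation}\label{eq:refine}
a=a_0+a', \qquad b=a_0+b', \qquad c=a'+q=b'+q.
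\end{equation}
We can arrange that $q \leq a'$ and $q \leq b'$. Indeed $q \leq a$ gives $q=p+q'$ with $p \leq a_0$ and $q' \leq a'$. Remove $p$ from $a_0$ and from $q$, and add it to $a'$ and to $b'$. Then do the same using $q \leq b$.

Now $a'=b'$ in $M/J$, so refinement gives $a'=d+h$ and $b'=d+h'$ with $h,h' \in J$. Then $(d+q)+h=(d+q)+h'$ and $d+q \leq c \leq a$, whence $a+h=a+h'=b+h$. Note that $h \leq a$.

For (1), write $c$ as a sum of elements below both $a$ and $b$, and use the above to replace them one at a time by elements of $J$. Their sum $h$ satisfies $h \preceq a$, and $a \leq b+c \preceq b$. For (2), decompose this $h$ in the same way. When the element $c$ of (\ref{eq:refine}) lies in $J$, so do $a'$, $b'$ and $q$, and then $a'=b'$. So the summands of $h$ can be cancelled one at a time.
\end{proof}

Let $J$ be an order ideal of $R$. A monomial is \emph{dead} if it lies in $J$, and \emph{live} otherwise. Descendants of dead monomials are dead. For $H$ hereditary we denote by $M(H,J)$ the image of $\N[H]$ in $R/J$.

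\begin{lem}\label{lem:subquotients}
Two polynomials are equal in $R/J$ if and only if they have developments which agree on live monomials. The monoid $M(H,J)$ is an order ideal of $R/J$ and has refinement. Its quotients by order ideals are of the form $M(H,J')$ with $J' \supseteq J$.
\end{lem}
\begin{proof}
The first statement follows by applying Lemma \ref{lem:confluence} to an equation $f+j=g+j'$ with $j,j' \in J$. The second follows from the first, because developments of sums are sums of developments, $\N[H]$ is closed under development, and free monoids have refinement. For the third, take $J'$ to be the preimage in $R$ of the given order ideal.
\end{proof}

\subsection{Runs.}\label{ssec:runs}
A \emph{run} from a monomial $w$ is a sequence $e_1,\dots,e_l$ of constructors for which $we_1 \cdots e_l$ is defined. This monomial is its \emph{end}. Its \emph{content} $\pi \in \N^B$ counts the occurrences of each constructor, and the end is
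\begin{equation}\label{eq:end}
w \prod_{e \in B} (m_e/x_{p_3(e)})^{\pi_e}.
\end{equation}
For $E \subseteq B$, the \emph{graph of $E$} has an edge from the sort $i$ to the sort $j$ whenever $x_j$ divides $m_e$ for some $e \in E \cap B_i$. A sort is \emph{$E$-accessible} from $w$ if it is reached by a path in this graph, possibly of length $0$, from some $i$ with $x_i$ dividing $w$. The following criterion is due to Esparza \cite{Esparza}, in the language of Petri nets.

\begin{lem}\label{lem:content}
An element $\pi \in \N^B$ with support $E$ is the content of a run from $w$ if and only if (\ref{eq:end}) has no negative exponent and the sort of every $e \in E$ is $E$-accessible from $w$.
\end{lem}
\begin{proof}
Necessity is clear. For sufficiency take a longest run from $w$ with content at most $\pi$. Let $E'$ be the set of those $e$ which it uses fewer than $\pi_e$ times, and suppose that the set $Q$ of their sorts is non-empty. For $j \in Q$ the variable $x_j$ does not divide the end of the run. Since its exponent in (\ref{eq:end}) is non-negative, it divides $m_e$ for some $e \in E'$.

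In the graph of $E'$ restricted to $Q$, choose a strongly connected component $Q_0$ with no incoming edges. Every vertex has a predecessor, so every vertex of $Q_0$ lies on a cycle. Take a path in the graph of $E$ from a variable of $w$ to $Q_0$, and let $j$ be its first vertex in $Q_0$. Then $x_j$ divides either $w$ or some $m_e$ with $e \in E \setminus E'$, so it divides a monomial along the run. At that point insert the constructors of $E'$ along a simple cycle through $j$. Their combined effect is to multiply by a monomial, so the result is a longer run, a contradiction.
\end{proof}

Let $K \in \N^I$. A run is \emph{$K$-complete} if for each $i$ it uses constructors of sort $i$ at most $K_i$ times, and exactly $K_i$ times if $x_i$ divides its end. For a given starting monomial this depends only on the content. The \emph{trace} of a run is the $n$-tuple of its subsequences of constructors of each sort. Recording runs in this way is the stack device of Diaconis and Fulton \cite{DF}.

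\begin{defn}
The polynomial $T_K(w)$ is the sum, over all traces of $K$-complete runs from $w$, of the corresponding ends.
\end{defn}

\begin{lem}\label{lem:TK}
If $x_i$ divides $w$ and $K_i>0$, then $T_K(w)=\sum_{e \in B_i}T_{K-\delta_i}(we)$, where $\delta_i$ is the $i$-th unit vector. Consequently $w \Rightarrow^{k} T_K(w)$ for all $w$ and $K$, where $k=\sum_i K_i$.
\end{lem}
\begin{proof}
Under the hypothesis, a $K$-complete run from $w$ must use a constructor of sort $i$. The first one can be moved to the front without changing the trace, and this gives the formula. If there is no such $i$ then $T_K(w)=w$. The last statement follows by induction on $k$.
\end{proof}

The next result is an application of the cycle lemma of Dvoretzky and Motzkin \cite{DM}.

\begin{lem}\label{lem:multiplicity}
Let $v$ be the end of a $K$-complete run from $w$. Suppose that the run uses constructors of sort $i$ exactly $N$ times, and that two distinct constructors of that sort are each used at least $r \geq 1$ times. Then the coefficient of $v$ in $T_K(w)$ is at least $\binom{N}{r}/N$.
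\end{lem}
\begin{proof}
Regard each step as expanding a particular factor, so that the run grows a forest whose roots are the factors of $w$. Cutting this forest at the nodes of sort $i$ divides the steps into an initial part and $N$ blocks. Each block consists of one step of sort $i$, followed by the steps which descend from it without passing through another node of sort $i$.

The initial part can be performed first, and it leaves some number $q \geq 1$ of factors $x_i$. A block can be performed whenever one factor $x_i$ is present. Arrange the blocks in any order, and let $s_l$ be the net change in the exponent of $x_i$ caused by the first $l$ of them. Then $q+s_N \geq 0$. Let $l_0 \in \{0,\dots,N\}$ be the least index at which $s_l$ is minimal, and rotate the arrangement so that its first $l_0$ blocks come last. Just before block $l+1$ is due, the exponent of $x_i$ is
\[ q+s_l-s_{l_0} \quad \text{if } l \geq l_0, \qquad\qquad q+s_N+s_l-s_{l_0} \quad \text{if } l<l_0. \]
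Both are at least $1$, so we obtain a run with the original content.

Thus every rearrangement of the $i$-th word of the trace has a rotation which occurs in the trace of a $K$-complete run ending at $v$. There are at least $\binom{N}{r}$ rearrangements, and at most $N$ in each rotation class.
\end{proof}

\subsection{Uniform subquotients.}\label{ssec:uniform}
Fix a hereditary set $H$ and an order ideal $J$ of $R$. A run is \emph{live} when its end is, and then so are all the monomials along it.

\begin{defn}
The \emph{support} of $(H,J)$ is the set $E$ of constructors occurring in live runs which start in $H$. A sort \emph{branches} if it has at least two constructors in $E$. The pair $(H,J)$ is \emph{uniform} if $H$ contains a live monomial, and $(H_w,J)$ has support $E$ for every live $w \in H$.
\end{defn}

Suppose that $(H,J)$ is uniform and that $w \in H$ is live. Then the sort of every $e \in E$ is $E$-accessible from $w$. Moreover, by concatenation, there are live runs from $w$ which use every element of $E$ as often as we please.

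\begin{prop}\label{prop:catalyst}
Let $(H,J)$ be uniform with a branching sort, and let $w \in H$ be live.
\begin{enumerate}
\item There is a live $v \in H$ with $2v \leq w$.
\item There is a live descendant $w'$ of $w$ such that, for all $a,b,h \in M(H_{w'},J)$, the equation $a+h=b+h$ implies $a+w=b+w$ in $R/J$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $r=n+2$. Choose a live run $\alpha$ from $w$ which uses every element of the support $E$ at least $r$ times, and let $w'$ be its end. For a large integer $N$ put
\[ K=(N,\dots,N), \qquad \mu_N=\tbinom{N}{r}/N. \]

We claim that if a $K$-complete run $\beta$ from $w$ begins with $\alpha$ and has live end $v$, then the coefficient of $v$ in $T_K(w)$ is at least $\mu_N$. Being live, $\beta$ uses only constructors in $E$. By uniformity there is a path $j_0,\dots,j_l$ in the graph of $E$ such that $x_{j_0}$ divides $v$, the sort $j_l$ branches, and the earlier sorts do not. By completeness $\beta$ uses the sort $j_0$ exactly $N$ times. Suppose that it uses $j_s$ exactly $N$ times, where $s<l$. As $j_s$ has only one constructor in $E$, at least $N$ factors $x_{j_{s+1}}$ are created. If $j_{s+1}$ were used fewer than $N$ times, then $x_{j_{s+1}}$ would divide $v$, contrary to completeness. So $\beta$ uses the branching sort $j_l$ exactly $N$ times, and the claim follows from Lemma \ref{lem:multiplicity}.

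For each $u \in H_{w'}$ fix a run from $w$ to $u$ which begins with $\alpha$, and let $k_u \in \N^I$ count its constructors of each sort. For $N$ large enough, depending on $u$, put
\[ D(u)=T_{K-k_u}(u). \]
Then $u \Rightarrow^{nN} D(u)$, and the claim applies to every live monomial of $D(u)$. Since $w'$ is live, $D(w')$ has a live monomial, and (1) follows once $\mu_N \geq 2$.

For (2), represent $a$, $b$ and $h$ by elements of $\N[H_{w'}]$. By Lemma \ref{lem:subquotients}, $a+h$ and $b+h$ have developments differing only in dead monomials. After adding suitable dead monomials of $H_{w'}$ to $a$ and $b$, we therefore have
\[ a-b=\sum_{(u,i)} n_{u,i}\,\partial(u,i) \]
with each $u \in H_{w'}$. Let $S \subseteq H_{w'}$ be the finite set of monomials of $a$, of $b$ and of these moves. It is independent of $N$. Extending $D$ linearly to $\Z[S]$, we obtain
\begin{equation}\label{eq:deep}
D(a)-D(b)=\sum_{(u,i)} n_{u,i}\Big(D(u)-\sum_{e \in B_i}D(ue)\Big).
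\end{equation}
Both $D(u)$ and $\sum_e D(ue)$ are reached from $u$ in $nN+1$ steps. By Lemma \ref{lem:confluence} they reach a common development in $nN+1$ further steps. So (\ref{eq:deep}) is an integer combination of boundaries of the moves made in those further steps. Let $S_N$ be the set of monomials of those moves, and let $\sigma_N$ be its sum. By Lemma \ref{lem:rounding},
\begin{equation}\label{eq:with-catalyst}
a+C\sigma_N=b+C\sigma_N \quad \text{in } R.
\end{equation}

It remains to show that $C\sigma_N \leq w$ in $R/J$ for some $N$. A step raises degrees by a bounded amount. So the elements of $S_N$ have degree $O(N)$, and $|S_N|=O(N^n)$. Let $z_N$ be the sum, without repetitions, of the live monomials occurring in the $D(u)$ for $u \in S$. Every live element of $S_N$ is a descendant of one of these, so $\sigma_N \leq |S_N|z_N$ in $R/J$. By the claim, each monomial of $z_N$ has coefficient at least $\mu_N$ in $T_K(w)$. Since $\mu_N$ grows like $N^{n+1}$, we have $C|S_N| \leq \mu_N$ for large $N$, and then
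\[ C\sigma_N \leq C|S_N|z_N \leq T_K(w)=w \]
in $R/J$. Together with (\ref{eq:with-catalyst}) this gives $a+w=b+w$.
\end{proof}

\subsection{Separativity.}\label{ssec:separativity}

\begin{thm}\label{thm:separative}
For every $P$, the additive monoid of the Burnside rig $R$ is separative.
\end{thm}
\begin{proof}
We show that every $M(H,J)$ is separative. This includes $R$ itself, since $\{0\}$ is an order ideal by Lemma \ref{lem:confluence}. Suppose otherwise, and choose a counterexample $(H,J)$ whose support $E$ is as small as possible. We shall use the following observation twice.

\begin{quote}
$(*)$ If $J' \supseteq J$ and $M(H,J')$ is not separative, then there is $J'' \supseteq J'$ such that $(H,J'')$ is uniform with support $E$, and $M(H,J'')$ has no non-zero separative order ideal.
\end{quote}

To see this, take a maximal separative order ideal of $M(H,J')$ by Zorn's lemma, and let $M(H,J'')$ be the quotient by it. This quotient is non-zero, and by Lemma \ref{lem:extension}(2) it has no non-zero separative order ideal. So for each $w \in H$ outside $J''$ the pair $(H_w,J'')$ is a counterexample. Its support lies in $E$, and hence equals $E$.

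By $(*)$ we may enlarge $J$, and then shrink $H$, so that the counterexample $(H,J)$ is uniform and $H=H_{w_0}$ for a live monomial $w_0$. Write $M=M(H,J)$. If no sort branches, then every move at a live monomial of $H$ yields exactly one live monomial. In that case all live monomials of $H$ equal $w_0$ in $M$, and developments preserve their number. So $M \cong \N$, which is separative. Hence some sort branches.

Let $a+c=b+c$ in $M$, with $c \preceq a$ and $c \preceq b$. We shall prove $a=b$, which is the desired contradiction. If $a=0$ then $c=0$ and we are done. Otherwise, since $a \preceq b$, refinement gives a live monomial of $H$ lying below both $a$ and $b$. By Proposition \ref{prop:catalyst}(1) there is a live $w \in H$ with $2w \leq a$ and $2w \leq b$. Write
\[ a=a_1+w, \qquad b=b_1+w, \qquad \text{with } w \leq a_1 \text{ and } w \leq b_1. \]
Then $a_1+(w+c)=b_1+(w+c)$, with $w+c \preceq a_1$ and $w+c \preceq b_1$. Choose $w'$ as in Proposition \ref{prop:catalyst}(2), and put $M'=M(H_{w'},J)$.

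We claim that $M/M'$ is separative. If not, then $(*)$ gives an order ideal $J''$ containing $w'$ such that $(H,J'')$ is uniform with support $E$. Let $\alpha$ be a run from $w_0$ to $w'$. It uses only elements of $E$, because $w' \notin J$. By uniformity of $(H,J'')$ there is a run $\beta$ from $w_0$, with end $v \notin J''$, which uses each element of $E$ more often than $\alpha$ does. The difference of their contents has support $E$. By uniformity of $(H,J)$, the sorts of the elements of $E$ are $E$-accessible from $w'$. So by Lemma \ref{lem:content} this difference is the content of a run from $w'$ to $v$. Then $v \in J''$, a contradiction which proves the claim.

By Lemma \ref{lem:extension}(1), $a_1+h=b_1+h$ for some $h \in M'$. Refining this equation gives
\[ a_1=a_0+a', \qquad b_1=a_0+b', \qquad h=a'+q=b'+q, \]
where $a',b',q \in M'$. By the choice of $w'$ we have $a'+w=b'+w$, and adding $a_0$ gives $a=b$.
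\end{proof}

\section{Euler characteristic and dimension}\label{sec:euler}

In Section \ref{ssec:classification} we express separativity as the completeness of two invariants. In Section \ref{ssec:decidable} we show that the first is always computable, and give cases in which the second is too.

\subsection{The classification.}\label{ssec:classification}
Following Schanuel \cite{Schanuel}, the \emph{dimension} $\dim f$ of $f \in \N[x]$ is its image in the rig $R/(1+1=1)$. One has $\dim f=\dim g$ if and only if $f \preceq g \preceq f$ in $R$. Indeed this relation is a rig congruence identifying $1+1$ with $1$, and it is equality in any rig in which $1+1=1$.

For $H$ hereditary, Lemma \ref{lem:confluence} shows that $M(H,0)$ is presented by the elements of $H$ and the moves at them. Its group completion is thus $\Z[H]/\Lambda_H$. Since $M(H_f,0)=\{a \in R : a \preceq f\}$, the group $\Z[H_f]/\Lambda_{H_f}$ depends only on $\dim f$.

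\begin{defn}
The \emph{relative Euler characteristic} of $f$ is its class in $\Z[H_f]/\Lambda_{H_f}$.
\end{defn}

If $f$ and $g$ have the same dimension, then $f+g$ has this dimension too. So their relative Euler characteristics agree exactly when $f-g \in \Lambda_{H_{f+g}}$, which is condition (\ref{eq:intro}).

\begin{thm}\label{thm:classification}
For any $P$ and any $f,g \in \N[x]$, the following are equivalent.
\begin{enumerate}
\item $f(X) \cong g(X)$ for every fixed point $X$ of $P$ in every distributive category.
\item $f(X) \cong g(X)$ for every fixed point $X$ of $P$ in every Grothendieck topos.
\item $f=g$ in $R$.
\item $f$ and $g$ have the same dimension and the same relative Euler characteristic.
\end{enumerate}
\end{thm}
\begin{proof}
The first three are equivalent by Proposition \ref{prop:generic}, and (3) implies (4) by Lemma \ref{lem:confluence}. Assume (4). By Lemma \ref{lem:rounding}, $f+c=g+c$ in $R$ for some $c \in \N[H_{f+g}]$. Then $c \preceq f+g$, so $c \preceq f$ and $c \preceq g$ by equality of dimensions. Theorem \ref{thm:separative} gives (3).
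\end{proof}

\begin{exam}
The word ``relative'' cannot be dropped. Let $t$ be a parameter, and consider two types of lists, $x=1+tx$ and $y=1+ty$. The polynomials $2x+y$ and $x+2y$ have the same dimension. They also have the same image in the ring presented by these equations, because
\[ x-y=y(x-1-tx)-x(y-1-ty). \]
But this calculation uses moves at $xy$, which lies outside $H_{x+y}=\{t^k,t^kx,t^ky : k \in \N\}$. The sum of the coefficients of the monomials $t^kx$ vanishes on $\Lambda_{H_{x+y}}$, and it separates the two polynomials.
\end{exam}

\subsection{Decidable cases.}\label{ssec:decidable}
We use Presburger's theorem that the first order theory of $(\N,+)$ is decidable.

\begin{prop}\label{prop:dim-decidable}
There is an algorithm which, given $P$, $f$ and $g$, decides whether $\dim f=\dim g$. Membership of a monomial in $H_f$ is also decidable.
\end{prop}
\begin{proof}
Identify monomials with elements of $\N^n$. By Lemma \ref{lem:content}, the relation ``$\pi$ is the content of a run from $w$'' is defined by a formula of Presburger arithmetic which can be computed from $P$. Hence so are $K$-completeness and the sets $H_f$.

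It suffices to decide whether $w \preceq g$ for a monomial $w$. We claim that this holds if and only if there is $K$ such that every $K$-complete run from $w$ ends in $H_g$, which is a sentence of Presburger arithmetic. If there is such a $K$, then $w=T_K(w) \preceq g$. Conversely, if $w+c=kg$ in $R$, then by Lemma \ref{lem:confluence} the monomial $w$ has a development in $\N[H_g]$. Apply Lemma \ref{lem:TK} along the moves of this development. For $K$ large this writes $T_K(w)$ as a sum of polynomials $T_{K'}(u)$ with $u \in H_g$, so $T_K(w) \in \N[H_g]$.
\end{proof}

A sort $i$ is \emph{inhabited} when $1 \in H_{x_i}$, that is, when there is a finite tree of that sort. Each part of the following corollary contains the one-variable decidability theorem of \cite{Fiore}.

\begin{cor}\label{cor:decidable}
Equality in $R$ is decidable in each of the following cases.
\begin{enumerate}
\item All sorts but one are parameters.
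\item Every sort is inhabited, and the graph of $B$ is strongly connected.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:classification} and Proposition \ref{prop:dim-decidable}, it suffices to decide whether $f-g \in \Lambda_H$ for $H=H_{f+g}$.

(1): Let $i$ be the remaining sort. We may assume that $P_i \neq x_i$. The condition is that $x_i-P_i$ divides $f-g$ in $\Z[x]$, and that $mx_i \in H$ for every monomial $m$ of the quotient.

(2): If $f+g$ is constant, or every $P_i$ has degree at most $1$, then the elements of $H$ have degree at most that of $f+g$. The problem is then one of linear algebra over $\Z$. Otherwise, the hypotheses allow a run to erase any factor, to turn it into any variable, or to turn it into two factors. So $H$ contains every monomial, and $\Lambda_H$ is the ideal of $\Z[x]$ generated by the $x_i-P_i$. Membership of a finitely generated ideal of $\Z[x]$ is decidable; see \cite{Aschenbrenner}.
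\end{proof}

\begin{exam}
In the non-linear case of Corollary \ref{cor:decidable}(2), all non-constant polynomials have the same dimension. Two of them are therefore equal in $R$ exactly when they are equal in the ring $\Z[x]/(x_1-P_1,\dots,x_n-P_n)$. If that ring is reduced and torsion-free, this says that they agree at all complex solutions of $x=P(x)$. For $n=1$ this is the theorem of Fiore and Leinster \cite{FL}, and for $P=1+x^2$ it gives $T^7 \cong T$.
\end{exam}

\section{An undecidable example}\label{sec:undecidable}

In Corollary \ref{cor:decidable}(2), every relation could be multiplied by every variable. In general each relation has its own set of permitted multipliers. In Section \ref{ssec:linear} we show that linear algebra under such restrictions is undecidable, and in Section \ref{ssec:exhibiting} we realise it by a polynomial.

\subsection{A linear problem.}\label{ssec:linear}
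The theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Matiyasevich} says that for each recursively enumerable $U \subseteq \N$ there is an integer polynomial $W$ such that
\[ U=\{a \in \N : W(a,a_1,\dots,a_k)=0 \text{ for some } a_1,\dots,a_k \in \N\}. \]
We combine it with two known devices. One turns $W$ into a linear differential operator \cite{DL,AP}. The other expresses derivatives by a second set of variables, as in the theory of Artin approximation with constraints \cite{PR}.

\begin{lem}\label{lem:linear}
Let $U \subseteq \N$ be recursively enumerable. There are a finite set $V$ of variables, an element $t_0 \in V$, non-empty subsets $V_1,\dots,V_l \subseteq V$ and integer polynomials $q_1,\dots,q_l$ in the variables $V$, with the following property. If $L$ is the group generated by all $mq_j$ with $m$ a monomial in $V_j$, then $t_0^a \in L$ if and only if $a \in U$.
\end{lem}
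\begin{proof}
Take $W$ as above, of degree at most $d$. Let $V$ consist of $s=(s_0,\dots,s_k)$, $t=(t_0,\dots,t_k)$ and one further variable $y$. The commuting derivations $\theta_i=t_i\,\partial/\partial t_i$ satisfy $W(\theta)t^\alpha=W(\alpha)t^\alpha$ for $\alpha \in \N^{k+1}$. Define a $\Z[s]$-linear map
\[ \Phi:\Z[s,t] \longrightarrow \Z[s], \qquad \Phi(F)=\big(W(\theta)F\big)\big|_{t=s}. \]
A polynomial $u \in \Z[t]$ lies in $\ker\Phi$ exactly when the exponent vector of each of its monomials is a zero of $W$.

Let $\mathfrak d$ be the ideal of $\Z[s,t]$ generated by the $t_i-s_i$. A derivation carries $\mathfrak d^{j+1}$ into $\mathfrak d^j$, so $\Phi$ vanishes on $\mathfrak d^{d+1}$. The quotient $\Z[s,t]/\mathfrak d^{d+1}$ is a finitely generated module over the Noetherian ring $\Z[s]$. Hence $\ker\Phi$ is the sum of the finitely generated ideal $\mathfrak d^{d+1}$ and a finitely generated $\Z[s]$-module. It follows that
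\[ L=(1+y)\Z[t]+y\ker\Phi+\sum_{i=1}^k (t_i-1)\Z[t] \]
has the required form. Comparing coefficients of $y$ shows that $t_0^a \in L$ if and only if there is $u \in \Z[t] \cap \ker\Phi$ with $u(t_0,1,\dots,1)=t_0^a$. Any such $u$ has a monomial $t^\alpha$ with $\alpha_0=a$ and $W(\alpha)=0$. Conversely, any such monomial can be taken for $u$.
\end{proof}

\subsection{Exhibiting the polynomial.}\label{ssec:exhibiting}
Negative coefficients are supplied by Schanuel's equation $\varepsilon=1+2\varepsilon$, whose numerical solution is $-1$.

\begin{thm}\label{thm:undecidable}
Let $U \subseteq \N$ be recursively enumerable. There are a polynomial $P$ in finite sets with $P_i(0) \neq 0$ for all $i$, an element $Z \in \N[x]$ and a variable $t_0$, such that
\[ Z+t_0^a=Z \ \text{ in } R \quad \Longleftrightarrow \quad a \in U. \]
In particular there is a fixed finite system of inhabited recursive types for which the equivalent conditions of Theorem \ref{thm:classification} are undecidable.
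\end{thm}
\begin{proof}
Take the data of Lemma \ref{lem:linear}, and adjoin $V_0=V$ and $q_0=0$. Write $q_j=q_j^+-q_j^-$, where $q_j^+$ and $q_j^-$ have coefficients in $\N$. The sorts of $P$ are $\varepsilon$, the elements $v \in V$, and $z_0,\dots,z_l$. With the abbreviation $\eta=1+\varepsilon$, the equations $x_i=P_i$ are
\[ \varepsilon=\varepsilon+\eta, \qquad v=v+\eta, \qquad z_j=z_j+q_j^++\varepsilon q_j^-+\eta\Big(1+z_j\sum_{v \in V_j}v\Big). \]
Each right hand side has a non-zero constant term. Put $Z=z_0+\dots+z_l$ and $H=H_Z$.

The set $H$ consists of all monomials in $V \cup \{\varepsilon\}$, together with the monomials $mz_j$ for $m$ a monomial in $V_j \cup \{\varepsilon\}$. Indeed this set is hereditary by inspection. All of it is reached from $Z$, because a run can replace $z_j$ by $vz_j$ for $v \in V_j$, can replace $v$ by $\varepsilon$, and can erase $z_0$. In particular $t_0^a \in H$, so $Z+t_0^a$ and $Z$ have the same dimension. By Theorem \ref{thm:classification} they are equal in $R$ if and only if $t_0^a \in \Lambda_H$. So it suffices to show that the polynomials in the variables $V$ which lie in $\Lambda_H$ are exactly the elements of $L$.

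The substitution $\varepsilon=-1$ annihilates the boundary of every move of sort $\varepsilon$ or $v$. For $mz_j \in H$ one has
\begin{equation}\label{eq:z-move}
-\partial(mz_j,z_j)=mq_j+\eta\, m\Big(q_j^-+1+z_j\sum_{v \in V_j}v\Big),
\end{equation}
which the substitution sends to $\pm m'q_j$ for a monomial $m'$ in $V_j$. So the substitution carries $\Lambda_H$ into $L$, and this gives one inclusion.

For the other, $H$ is closed under multiplication by $\varepsilon$, so $\eta w=-\partial(\varepsilon w,\varepsilon)$ lies in $\Lambda_H$ for every $w \in H$. Thus the last term of (\ref{eq:z-move}) lies in $\Lambda_H$, and therefore so does $mq_j$ for every monomial $m$ in $V_j$. The final statement follows by taking $U$ to be non-recursive.
\end{proof}

\end{document}
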